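\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ms}{miss}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Exact minimum degree conditions for loose Hamilton cycles in $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czygrinow and Molla found the exact minimum co-degree that forces a loose Hamilton cycle in a large $3$-graph. We find the exact minimum $d$-degree that forces a loose Hamilton cycle in a large $k$-graph, for all $k\ge3$ and all $1\le d\le k-1$. More generally, we give an exact formula for Hamilton $\ell$-cycles whenever $k-\ell$ does not divide $k$ and $d\ge\ell$. The only exception is the case $d=\ell$ with $\lceil k/(k-\ell)\rceil\ge2^{k-\ell}$, in which we show that the formula fails.
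\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V$ and a family of $k$-subsets of $V$, called edges. Let $1\le\ell<k$. An \emph{$\ell$-path} with $q$ edges is a sequence of $\ell+q(k-\ell)$ distinct vertices. Its edges are the sets of $k$ consecutive vertices that start at the positions $1+i(k-\ell)$, $0\le i<q$, and its \emph{ends} are the tuples formed by its first $\ell$ and its last $\ell$ vertices. An \emph{$\ell$-cycle} is defined in the same way from a cyclic sequence of $q(k-\ell)$ vertices. It is \emph{loose} if $\ell=1$, and it is a \emph{Hamilton} cycle of $H$ if it uses all of $V$. We therefore always assume that $k-\ell$ divides $n=|V|$.

The \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges that contain a given set of $d$ vertices. Let $h_d^\ell(k,n)$ be the least integer $h$ such that every $k$-graph on $n$ vertices with $\delta_d(H)\ge h$ has a Hamilton $\ell$-cycle. Determining this function is the hypergraph form of the problem solved by Dirac's theorem; see the survey \cite{RR}. We consider the case in which $k-\ell$ does not divide $k$, which includes all loose cycles with $k\ge3$.

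For $d=k-1$ the asymptotic value was found in \cite{KO,KKMO,HS,KMO}. Czygrinow and Molla \cite{CM} obtained the first exact result in this case, $h_2^1(3,n)=\lceil n/4\rceil$. It was extended by Han and Zhao \cite{HZ1} to $\ell<k/2$, by Gan, Han and Xu \cite{GHX} to $\ell<3k/4$, and by Lu and Yuan \cite{LY} to the remaining $\ell$.

\begin{theorem}[\cite{CM,HZ1,GHX,LY}]\label{known}
If $k-\ell$ does not divide $k$ and $n$ is large, then $h_{k-1}^\ell(k,n)=\Big\lceil \frac{n}{(k-\ell)\lceil k/(k-\ell)\rceil}\Big\rceil$.
\end{theorem}

For smaller $d$, the only exact results we know of concern $d=k-2$ and $\ell<k/2$. They are due to Han and Zhao \cite{HZ2} for $k=3$, after the asymptotic result of Bu\ss, H\`an and Schacht \cite{BHS}, and to Bastos, Mota, Schacht, Schnitzer and Schulenburg \cite{BMSSS} for $k\ge4$. Asymptotic values in some further cases were obtained in \cite{GHSW,HSW,LS}.

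In this paper we obtain the exact value for $d\ge\ell$. Throughout, put
$$s=k-\ell,\qquad r=k-d,\qquad m=n/s,\qquad a=\lceil k/s\rceil,\qquad b=k-(a-1)s,$$
so that $1\le b\le s-1$. For $0\le j\le k$ let
$$p_j=\max\Big\{\frac{j}{as},\ \frac{j-b}{(a-1)s}\Big\}.$$
For $1\le j\le r$ let
$$n_j=\lceil p_jn\rceil-1,\qquad f_j(x)=\sum_{i\ge j}\binom xi\binom{n-d-x}{r-i}.$$
Set $D_j=f_j(n_j)$, except that when $a$ divides $m$ we set
$$D_1=f_1(n_1)+\binom{n-n_1-d-b-1}{r-b-1}.$$
A binomial coefficient with negative lower entry is zero.

\begin{theorem}\label{main}
Suppose that $k-\ell$ does not divide $k$ and that $1\le\ell\le d\le k-1$. If $d=\ell$, suppose also that $a<2^s$. Then for all sufficiently large $n$ divisible by $k-\ell$,
$$h_d^\ell(k,n)=1+\max_{1\le j\le r}D_j .$$
\end{theorem}

If $\ell<k/2$, then $a=2<2^s$. So Theorem~\ref{main} covers loose cycles for every $k\ge3$ and every $d$. It contains Theorem~\ref{known} and the exact results of \cite{HZ2,BMSSS}. Put
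$$T_j=\PP(\Bin(r,p_j)\ge j),\qquad \tau=\max_{1\le j\le r}T_j,\qquad J=\{j\in[r]:T_j=\tau\}.$$
Then $D_j=(T_j+o(1))\binom nr$, so only $j\in J$ matters. For $\ell>k/2$ we have $J=\{1\}$ (Lemma~\ref{whichj}). For loose cycles the other terms are needed: if $\ell$ and $d$ are fixed and $k\to\infty$, then $T_1\to1-e^{-1/2}$ while $T_{\lfloor k/2\rfloor}\to1/2$.

The lower bound comes from space barriers in the sense of \cite{KM}. Take a set $A$ of $n_j$ vertices, and let the edges be the $k$-sets with at least $j$ vertices in $A$. The minimum $d$-degree is $f_j(n_j)$. In a Hamilton $\ell$-cycle, $bm$ vertices lie in $a$ edges and the others lie in $a-1$ edges. Such a cycle would give $jm\le\min\{a|A|,(a-1)|A|+bm\}$, that is, $|A|\ge p_jn$, which is false.

If $j=1$ and $a$ divides $m$, then, as in \cite{HZ2,BMSSS}, we also add all $k$-sets that contain a fixed $(b+1)$-set disjoint from $A$. This raises the minimum $d$-degree to $D_1$. At most $a-1$ edges of a Hamilton cycle contain that set, and $a|A|+a-1<m$. So there is still no Hamilton $\ell$-cycle.

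The condition $a<2^s$ is necessary. Let $d=\ell$, fix a set $X$ of $\lfloor n/2\rfloor$ vertices, and take all $k$-sets $e$ with $|e\cap X|\equiv c\pmod{s+1}$. The minimum $d$-degree is at least $(2^{-s}-o(1))\binom nr$. All edges of an $\ell$-cycle meet $X$ in the same number $i$ of vertices, and for a Hamilton cycle the count above gives $k-as/2\le i\le as/2$. This interval contains at most $s$ integers, so for a suitable $c$ there is no Hamilton cycle. If $a\ge2^s$, then $\tau=T_1<1/a\le2^{-s}$, and the formula fails. If $a<2^s$, then
\begin{equation}\label{tau}
\tau\ge T_1>1-e^{-1/a}>\tfrac1{a+1}\ge2^{-s}\qquad(d=\ell),
\end{equation}
and this is the only way in which we use the condition.

Like \cite{CM}, we prove the upper bound by the stability method.

\begin{defn}
A $k$-graph $H$ on $n$ vertices is \emph{$\beta$-extremal} if there are $j\in J$ and $A\subseteq V$ such that $\big||A|-p_jn\big|\le\beta n$ and at most $\beta n^k$ edges have fewer than $j$ vertices in $A$.
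\end{defn}

Section~2 treats $k$-graphs that are not extremal. It rests on a tail inequality for weighted order statistics, with its cases of equality, which we derive from a recent theorem of Vlassis and Thomas \cite{VT}. Section~3 treats extremal $k$-graphs. The upper bound in Theorem~\ref{main} follows at once from Theorems~\ref{nonextremal} and~\ref{extremal}.

\subsection{Notation and terminology}
We fix $k,\ell,d$ as in Theorem~\ref{main} and take $n$ large. Paths and cycles are $\ell$-paths and $\ell$-cycles. A path goes \emph{from} its first end \emph{to} its last end. Tuples of vertices have distinct entries. We write $x\ll y$ when $x$ is chosen sufficiently small in terms of $y$ and $k$.

Let $c_i=p_i-p_{i-1}$ for $i\in[k]$. Thus $c_i=1/(as)$ for $i\le ab$, $c_i=1/((a-1)s)$ for $i>ab$, and $\sum c_i=1$. For a nonnegative vector $x$ with at most $k$ coordinates, arranged as $x_{(1)}\ge x_{(2)}\ge\cdots$, put
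$$F(x)=\sum_ic_ix_{(i)}.$$
If $x$ has $k$ coordinates, then $F(x)$ is the minimum of $\sum c_ix_i$ over all orderings of them.

\section{Non-extremal case}

\begin{theorem}\label{nonextremal}
For every $\beta>0$ there is $\eta>0$ such that the following holds for large $n$. If $H$ has $n$ vertices, is not $\beta$-extremal, and $\delta_d(H)\ge(\tau-\eta)\binom nr$, then $H$ has a Hamilton $\ell$-cycle.
\end{theorem}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. In this section, implied constants may depend on any constant fixed earlier, but not on $n$.

\subsection{A tail inequality}
Let $N=r+1$ and let $E_1,\dots,E_N$ be independent exponential variables of mean $1$. For $x\in[0,\infty)^r$ put
$$K(x)=\PP\Big(\sum_{i\le r}(x_i-1)E_i\le E_N\Big).$$
This function is continuous, symmetric, and nonincreasing in each coordinate. The following theorem was conjectured by Gaffke.

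\begin{theorem}[Vlassis and Thomas \cite{VT}]\label{VT}
If $X_1,\dots,X_r$ are independent and nonnegative with $\EE X_i\le1$, then $\PP(K(X_1,\dots,X_r)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

In \cite{FHW,NW} this was used to prove Feige's conjecture on sums. We follow the same plan with $F$ in place of the sum. Let $x^j$ have $j$ coordinates equal to $1/p_j$, followed by $r-j$ zeros. Then $F(x^j)=1$, and $K(x^j)=T_j$ by the usual relation between the beta and binomial distributions.

\begin{lemma}\label{simplex}
If $x\in[0,\infty)^r$ and $F(x)\ge1$, then $K(x)\le\tau$. Equality holds only if $x$ is a permutation of $x^j$ for some $j\in J$. Moreover, $J$ contains no $j$ with $2\le j\le ab$.
\end{lemma}

\pf Let $\omega_i=c_i$ for $i\le r$ and $\omega_N=1-p_r$. This sequence is nondecreasing and has sum $1$. Put
$$\Phi(y)=\PP\Big(\sum_{i\le N}y_iE_i\le0\Big),\qquad \mathcal C=\Big\{y\in\mathbb R^N\setminus\{0\}:y_1\ge\dots\ge y_N,\ \sum\omega_iy_i=0\Big\}.$$
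If $F(x)>1$, then some $x_i>1$ and $K(x)<K(x/F(x))$. If $F(x)=1$ and $x$ is nonincreasing, then $y=(x_1-1,\dots,x_r-1,-1)$ lies in $\mathcal C$ and $K(x)=\Phi(y)$. The function $\Phi$ is continuous and invariant under positive scaling, so it has a maximum on $\mathcal C$. Let $y$ be any maximizer. It suffices to show that $y$ takes only two values, and that the larger one is taken either once or more than $ab$ times. We may assume $r\ge2$.

\smallskip\noindent\emph{Step 1: derivatives.}
If only $y_1$ and $y_N$ are nonzero, then $\omega_N\ge(1-c_1)/r$ gives
$$\Phi(y)=\frac{c_1}{c_1+\omega_N}\le\frac{rc_1}{1+(r-1)c_1}<1-(1-c_1)^r=T_1,$$
a contradiction. So $y$ has at least three nonzero coordinates.

Let $L(t)=\prod_h(1-\mathrm iy_ht)^{-1}$ be the characteristic function of $S=\sum y_hE_h$. Then $L(t)=O(|t|^{-3})$, locally uniformly in $y$. For an independent exponential variable $E$, the density of $S+zE$ at $0$ is
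$$\varphi(z)=\frac1{2\pi}\int\frac{L(t)}{1-\mathrm izt}\,dt>0 .$$
The function $\varphi$ is $C^1$. Differentiating the Fourier inversion formula for $\Phi$ shows that $\Phi$ is $C^2$ near $y$, with
\begin{equation}\label{deriv}
\partial_h\Phi=-\varphi(y_h),\qquad \partial_h\partial_{h'}\Phi=-(1+\delta_{hh'})\,\varphi[y_h,y_{h'}].
\end{equation}
Square brackets denote divided differences, and $\varphi[z,z]=\varphi'(z)$.

\smallskip\noindent\emph{Step 2: $\psi=1/\varphi$ is convex and is not constant on any interval.}
Take distinct $z_1,z_2,z_3$, and let $f$ be the density of $S+z_1E+z_2E'+z_3E''$, with independent exponential variables $E,E',E''$. It is $C^2$ and log-concave. The operator $1+z\frac{d}{dx}$ removes a summand $zE$. Hence $\varphi(z_1)=f(0)+(z_2+z_3)f'(0)+z_2z_3f''(0)$, and symmetrically for $z_2$ and $z_3$. Substituting gives
$$\psi[z_1,z_2,z_3]=\frac{f'(0)^2-f(0)f''(0)}{\varphi(z_1)\varphi(z_2)\varphi(z_3)}\ge0 .$$
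If $f_S$ is the density of $S$, then $\varphi(\pm z)=z^{-1}\int_0^\infty f_S(\mp x)e^{-x/z}dx$ for $z>0$. So on each open half-line $\varphi$ is analytic and tends to $0$ at infinity. It is therefore not constant on an interval.

\smallskip\noindent\emph{Step 3: reduction to three values.}
Let $z_1>\dots>z_q$ be the values of $y$. The indices with value $z_i$ form the $i$th \emph{block}. Let $\nu_i$ be its size and $C_i$ its total $\omega$-weight. By \eqref{deriv} and Lagrange's condition,
\begin{equation}\label{lagr}
\nu_i\varphi(z_i)=\lambda C_i\qquad(i\in[q])
\end{equation}
for some $\lambda>0$. Hence $\psi(z_1)\ge\dots\ge\psi(z_q)$, and Step 2 gives $\psi'(z_i)>0$ for $i<q$.

Call a block other than the last \emph{flat} if $\omega$ is constant on it. A block that is neither flat nor last contains both $ab$ and $ab+1$. Suppose that block $i$ is flat and $\nu_i\ge2$. Add $\eps$ to its first coordinate and subtract $\eps$ from its last. We stay in $\mathcal C$, the first derivative of $\Phi$ is $0$, and the second is $-2\varphi'(z_i)>0$. This is impossible, so flat blocks are singletons. If $q=2$ we are done.

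Suppose that $\nu_i=1$ for some $i\le q-2$. Move block $i$ with velocity $1/\varphi(z_i)$ and block $i+1$ with velocity $-1/(\nu_{i+1}\varphi(z_{i+1}))$. By \eqref{lagr} we stay in $\mathcal C$ and the first derivative is $0$. By \eqref{deriv} the second derivative is
$$2\psi'(z_i)+(1+1/\nu_{i+1})\psi'(z_{i+1})-2\psi[z_i,z_{i+1}],$$
which is positive by convexity. So none of the first $q-2$ blocks is flat. The only remaining possibility is that $q=3$, the first block is not flat, and $\nu_2=1$. In this case $\nu_1\ge3$ and
\begin{equation}\label{uv}
C_3\ge C_2,\qquad u:=\nu_1/C_1-1/C_2>0,\qquad v:=1/C_2-\nu_3/C_3\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 4: three values are impossible.}
Regard $\Phi$ as a function of the three block values. For $\theta\in[0,1]$ let
$$z(\theta)=(1,\theta,0)-(C_1+C_2\theta)(1,1,1),\qquad g(\theta)=\Phi(z(\theta)).$$
These points lie in $\mathcal C$, and $y$ is a multiple of one with $0<\theta<1$. Each has at least three nonzero coordinates, so $g$ is $C^2$ on $[0,1]$. We show that $g$ has no maximum in $(0,1)$, using only \eqref{uv}.

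Let $\theta\in(0,1)$ be a critical point of $g$, and let $M$ be the Hessian of $\Phi$ at $z=z(\theta)$. The gradient is orthogonal to $z$ by homogeneity, and also to $z'(\theta)$. So \eqref{lagr} holds at $z$. Homogeneity then gives $Mz=\lambda C$. By \eqref{deriv}, $M_{ih}=\lambda C_iC_h\kappa_{ih}$ for $i\ne h$, where
$$\kappa_{12}=\frac u{1-\theta},\qquad\kappa_{23}=\frac v\theta,\qquad\kappa_{13}=u+v .$$
Put $m_i=C_iz_i$, so that $m_1+m_2+m_3=0$. Eliminating the diagonal of $M$, we find for $\xi=(z_iw_i)_{i\le3}$ that
$$\lambda^{-1}\xi^TM\xi=\sum_im_iw_i^2-\sum_{i<h}m_im_h\kappa_{ih}(w_i-w_h)^2 .$$
For $w=(-m_2,m_1,0)$ the right side equals
$$-m_1m_2m_3\,(1+m_3\kappa_{12}+m_2\kappa_{13}+m_1\kappa_{23})=-m_1m_2m_3\,(1-\Lambda(\theta)),$$
where
$$\Lambda(\theta)=\frac{\sigma(\theta)}{1-\theta}\Big(u-v\frac{1-\theta}\theta\Big),\qquad \sigma(\theta)=m_1+\theta m_2=C_1C_2(1-\theta)^2+C_2C_3\theta^2+C_1C_3 .$$
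The vector $\xi$ lies in the plane $C^\perp$, and it is not parallel to $z$ if $z_2\ne0$. On this plane $z$ is in the kernel of the form $M$. Since $m_1>0>m_3$, we conclude that at a critical point with $z_2\neq0$,
\begin{equation}\label{sign}
g''(\theta)\ \text{ has the sign of }\ z_2(\theta)\,(1-\Lambda(\theta)).
\end{equation}

The function $z_2(\theta)$ increases from a negative to a positive value. As $C_3\ge C_2$, the function $\sigma(\theta)/(1-\theta)$ is strictly increasing. So $\Lambda$ is strictly increasing where it is positive, and it tends to infinity as $\theta\to1$. Hence there are $0\le\theta_-\le\theta_+<1$ such that $z_2(1-\Lambda)$ is negative on $(0,\theta_-)$, positive on $(\theta_-,\theta_+)$, and negative on $(\theta_+,1)$.

At $\theta=0$ and $\theta=1$ there are only two blocks, and \eqref{lagr} holds for them by homogeneity. Since $g'=C_2\sum\nu_i\varphi(z_i)-\varphi(z_2)$, the numbers $g'(0)$ and $g'(1)$ are positive multiples of
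$$C_2-\frac{C_2+C_3}{1+\nu_3}\qquad\text{and}\qquad C_2-\frac{C_1+C_2}{\nu_1+1}.$$
Thus $g'(1)>0$. A largest zero of $g'$ in $(\theta_+,1)$ would have $g''\ge0$, contrary to \eqref{sign}. So $g$ is strictly increasing on $[\theta_+,1]$.

If $v>0$, then $g'(0)<0$, and in the same way $g$ is strictly decreasing on $[0,\theta_-]$. If $v=0$, transfer a small amount from $C_2$ to $C_3$ and let it tend to $0$. The conditions $z_2<0$ and $\Lambda<1$ at a given $\theta<\theta_-$ survive the transfer, so $g$ is nonincreasing on $[0,\theta_-]$. By \eqref{sign} it is again strictly decreasing. Finally, every critical point in $(\theta_-,\theta_+)$ is a strict local minimum. So $g$ has no maximum in $(0,1)$. \qed

\medskip
Let $\mu_j$ be the distribution that takes the value $1/p_j$ with probability $p_j$ and is $0$ otherwise.

\begin{lemma}\label{tail}
Let $X_1,\dots,X_r$ be independent copies of a bounded variable $X\ge0$ with $\EE X\le1$. Then $\PP(F(X_1,\dots,X_r)\ge1)\le\tau$, and equality implies $X\sim\mu_j$ for some $j\in J$.
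\end{lemma}

\pf The inequality follows from Theorem~\ref{VT} and Lemma~\ref{simplex}, even for independent variables with different distributions. Suppose that equality holds.

We first note that $\PP(K\le\tau)<\tau$ whenever $\EE X_1<1$ and the other means are at most $1$. Indeed, we may replace $X_1$ by $1/p_1$ with a small probability $\delta>0$. This value forces $F\ge1$, so Theorem~\ref{VT} gives $\delta+(1-\delta)\PP(K\le\tau)\le\tau$. In particular, $\EE X=1$.

Suppose that the support of $X$ has a point outside $W=\{0\}\cup\{1/p_j:j\in J\}$. Take a compact interval $I$ around it that misses $W$. Consider the compact set of vectors $x$ in the support of $(X_1,\dots,X_r)$ with $x_1\in I$ and $F(x)\ge1$. On this set $K<\tau$, by Lemma~\ref{simplex}. So we can decrease $X_1$ slightly whenever it lies in $I$ and keep $\PP(K\le\tau)\ge\tau$. This contradicts the previous paragraph.

Hence the law of $X$ is a mixture of the $\mu_j$ with $j\in J$. Equality must then hold for every product of distributions that occur in the mixture. Suppose that $\mu_j$ and $\mu_{j'}$ occur, with $j<j'$. Take $X_1\sim\mu_{j'}$ and $X_2,\dots,X_r\sim\mu_j$. Then $F\ge1$ requires at least $j$ of $X_2,\dots,X_r$ to be nonzero. This has probability less than $T_j$, a contradiction. \qed

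\subsection{Connecting and absorbing}
By \eqref{tau} we can fix $0<\tau_0<\tau$ such that $\tau_0>2^{-s}$ if $d=\ell$. Call an $n$-vertex $k$-graph \emph{dense} if its minimum $d$-degree is at least $\tau_0\binom nr$. In a dense $k$-graph, every set of $i\le d$ vertices lies in $\Omega(n^{k-i})$ edges.

Let $\KK$ be the complete $k$-partite $k$-graph with classes of size $t$, where $t$ is large in terms of $k$. A tuple in $\KK$ is \emph{partite} if its vertices lie in distinct classes. Part (i) below is in essence due to K\"uhn, Mycroft and Osthus \cite{KMO}.

\begin{lemma}\label{partite}
{\rm(i)} For any two disjoint partite $\ell$-tuples in $\KK$ there are two paths from the first to the second that share only their ends, one having exactly one more edge than the other.

{\rm(ii)} For any $u,v$ in different classes of $\KK$ there are paths $P_u,P_v$ with the same ends such that $V(P_u)\setminus V(P_v)=\{u\}$ and $V(P_v)\setminus V(P_u)=\{v\}$.
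\end{lemma}

\pf We describe a path by the sequence of the classes of its vertices. Each edge gives a permutation of the classes, which we write as
$$P_1Q_1P_2Q_2\cdots Q_{a-1}P_a,\qquad |P_i|=b,\quad|Q_i|=s-b .$$
To pass to the next edge, we delete $P_1Q_1$ and append its entries in any order. A \emph{standard step} appends $Q_1P_1$. It rotates the $a$ segments $P_i$ and the $a-1$ segments $Q_i$. A \emph{swap} is a standard step in which one entry of $P_1$ is first exchanged with one entry of $Q_1$.

A \emph{round} consists of $a(a-1)$ steps. A round of standard steps restores the permutation, and each pair $P_i,Q_h$ comes to the front once during it. So a round with one swap can transpose any $P$-position with any $Q$-position. These transpositions generate the symmetric group. Hence a fixed number of rounds takes any permutation to any other. The same is true if we begin with one extra standard step, and (i) follows.

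For (ii), start with the class of $u$ in $P_1$ and the class of $v$ in $Q_1$. Compare two rounds of standard steps with two rounds that each begin by swapping these two classes. The two sequences differ only in the entries appended during the first round. There the standard sequence uses the class of $u$ exactly $a-1$ times and the class of $v$ exactly $a$ times. The other sequence interchanges these numbers. Choosing the vertices accordingly gives (ii). \qed

\medskip
We use the following form of a theorem of Erd\H os \cite{Er}. For every $\theta>0$ there is $\theta'>0$ such that, given $\theta n^k$ ordered $k$-tuples of vertices, there are $\theta'n^{kt}$ labelled copies of $\KK$ all of whose transversals are among them.

\begin{lemma}\label{cut}
For every $\rho>0$ there is $\theta>0$ with the following property. Let $H$ be dense and $i\in\{1,\ell\}$. If the $i$-tuples are coloured red and blue, with at least $\rho n^i$ of each colour, then at least $\theta n^k$ edges contain tuples of both colours.
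\end{lemma}

\pf Pass from a red tuple to a disjoint blue one by changing one coordinate at a time. Averaging gives a coordinate and $\Omega(n^{i+1})$ pairs of tuples that differ only in that coordinate and have different colours. If $i<d$, each pair lies in $\Omega(n^{k-i-1})$ edges, and we are done.

Otherwise $i=d=\ell$. There are $\Omega(n^{\ell-1})$ tuples $T$ of length $\ell-1$ that have $\Omega(n)$ completions of each colour in this coordinate. Let $x$ complete $T$ in the rarer colour. At most $(2^{-s}+o(1))\binom ns$ of the $s$-sets consist only of such vertices. So $T\cup\{x\}$ lies in at least $(\tau_0-2^{-s}-o(1))\binom ns$ edges that contain both colours. \qed

\begin{lemma}[Connecting Lemma]\label{connect}
There is $M$ such that, in every large dense $k$-graph, any two disjoint $\ell$-tuples $L,L'$ are joined by a path from $L$ to $L'$ with at most $M$ edges.
\end{lemma}

\pf Since $d\ge\ell$, we can extend $L$ greedily in $cn^{(a-1)s}$ ways to a path with $a-1$ edges that avoids $L'$, where $c>0$ is a constant. As $(a-1)s\ge\ell$, the last end of such a path is disjoint from $L$.

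Let $\mathcal R_i$ be the set of $\ell$-tuples $Y$ disjoint from $L$ for which some path from $L$ to $Y$ avoids $L'$ and has at most $ikt$ edges. Fix one such path for each $Y$. We have $|\mathcal R_1|\ge cn^\ell$.

Colour $\mathcal R_i$ red and the other tuples blue, and suppose that at least $cn^\ell/2$ tuples are blue. By Lemma~\ref{cut} and the theorem of Erd\H os, there are $\Omega(n^{kt})$ labelled copies of $\KK$ with a red partite tuple $Y$ and a disjoint blue partite tuple $Y'$ in fixed positions. All but $O(n^{kt-1})$ of these copies avoid $L'$ and meet the path of $Y$ only in $Y$. For each such copy, Lemma~\ref{partite}(i) gives $Y'\in\mathcal R_{i+1}$. So $|\mathcal R_{i+1}\setminus\mathcal R_i|=\Omega(n^\ell)$, with an implied constant independent of $i$. Hence for some bounded $i$ fewer than $cn^\ell/2$ tuples are blue.

Now extend $L'$ backwards by $a-1$ edges, in $cn^{(a-1)s}$ ways. Fewer than half of these paths start with a blue tuple. Only $O(n^{(a-1)s-1})$ start with a red tuple $Y$ and meet the path of $Y$ outside $Y$. Any other one completes a path from $L$ to $L'$. \qed

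\medskip
A path $P$ \emph{absorbs} a set $W$ disjoint from it if some path with the same ends has vertex set $V(P)\cup W$. The chains of exchanges in the next proof are a form of the reachability argument of Lo and Markstr\"om \cite{LM}.

\begin{lemma}[Absorbing Lemma]\label{absorb}
For every small $\rho>0$ there is $0<\alpha<\rho$ such that every large $H$ with $\delta_d(H)\ge\frac{\tau+\tau_0}2\binom nr$ has a path $P_{abs}$ on at most $\rho n$ vertices that absorbs every $W\subseteq V\setminus V(P_{abs})$ with $|W|\le\alpha n$ and $s\mid|W|$.
\end{lemma}

\pf Let $\rho_1\ll\rho/M$. Take $\theta$ from Lemma~\ref{cut} for $\rho_1$, and let $\zeta\ll\theta$. Define a graph $\Gamma$ on $V$ by joining $u$ and $v$ if they lie in different classes of at least $\zeta n^{kt-2}$ labelled copies of $\KK$.

All but $\theta n^k/2$ edges of $H$ span cliques of $\Gamma$. Otherwise we could order each offending edge so that it starts with a non-adjacent pair, and the theorem of Erd\H os would give too many copies of $\KK$ on non-adjacent pairs. By Lemma~\ref{cut}, every cut of $\Gamma$ with both sides of size at least $\rho_1n$ therefore has at least $\theta n^2/2$ edges.

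Let $X$ be a largest set with $|X|\le2n/3$ and $e_\Gamma(X,V\setminus X)\le\theta|X|n/2$, and put $U=V\setminus X$. Then $|X|<\rho_1n$. By maximality,
$$e_\Gamma(Y,U\setminus Y)>\theta|Y|n/2\qquad\text{for all }Y\subseteq U\text{ with }0<|Y|\le0.6n .$$
Start from the neighbourhood in $U$ of a vertex of $U$, which has size more than $\theta n/2$. Repeatedly add all vertices of $U$ with at least $\theta^2n/8$ neighbours in the current set. Each step adds at least $\theta^2n/8$ vertices, until the set has more than $0.6n$. Two such sets share $0.2n$ vertices. So any two vertices of $U$ are joined in $\Gamma$ by $\Omega(n^{q-1})$ paths of length $q$, for some bounded $q$.

Let $W\subseteq U$ be an $s$-set. In one of the $\Omega(n^{kt})$ copies of $\KK$ in $H[U\setminus W]$, take paths $Q,Q'$ as in Lemma~\ref{partite}(i), with $Q'$ the longer. Pair the inner vertices of $Q'$ with the vertices of $W$ and the inner vertices of $Q$. Join each pair by a path $u_0u_1\dots u_q$ of $\Gamma$, where $u_0\in V(Q')$. For each edge $u_{i-1}u_i$ take a copy of $\KK$ witnessing it, and in this copy take the paths $P_{u_{i-1}},P_{u_i}$ of Lemma~\ref{partite}(ii). Almost all choices have no unintended overlaps.

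The path $Q$ and all the paths $P_{u_{i-1}}$ form a system of disjoint paths, which we call an \emph{absorber} for $W$. Replacing $Q$ by $Q'$ and each $P_{u_{i-1}}$ by $P_{u_i}$ preserves all ends and adds exactly $W$ to the vertex set. Absorbers have boundedly many shapes. Every choice above could be made in a positive proportion of the possible ways. So for each $W$ there is a shape, on $v$ vertices say, with $\Omega(n^v)$ labelled absorbers.

For each shape on $v$ vertices, select each $v$-tuple independently with probability $\alpha_1n^{1-v}$, where $\alpha_1$ is small. By the inequalities of Chernoff and Markov, with positive probability we select $O(\alpha_1n)$ tuples, with $O(\alpha_1^2n)$ intersecting pairs, and with $\Omega(\alpha_1n)$ absorbers for every $W$. Discard the intersecting tuples and those that are not absorbers. At least $\alpha n$ absorbers remain for every $W$, for some $\alpha>0$.

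Cover the unused vertices of $X$ greedily by further disjoint edges. Then join all these paths into one by Lemma~\ref{connect}, applied each time to the two ends and the unused vertices. The resulting path has at most $\rho n$ vertices and contains $X$. It absorbs any admissible set, $s$ vertices at a time. \qed

\subsection{Covering by paths}
We pass from fractional packings to a tail inequality by duality, as Alon et al.\ \cite{AFH} did for matchings.

\begin{lemma}\label{cover}
For every $\beta>0$ there is $\eta>0$ such that for every $0<\rho<1$ there is $M'$ with the following property. If a large $H$ is not $\beta$-extremal and $\delta_d(H)\ge(\tau-\eta)\binom nr$, then at most $M'$ disjoint paths cover all but $2\rho n$ vertices.
\end{lemma}

\pf Let $\xi\ll\beta$. The laws on $[0,as]$ with mean at most $1$ form a compact set, and the event $F\ge1$ is closed. So Lemma~\ref{tail} gives $\eta>0$ such that any $X$ with such a law and with $\PP(F(X_1,\dots,X_r)\ge1)\ge\tau-2\eta$ satisfies
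\begin{equation}\label{close}
|\PP(X>\xi)-p_j|\le\xi,\qquad\PP(X>1/p_j+\xi)\le\xi
\end{equation}
for some $j\in J$.

Let $\eps\ll\rho,\eta,\xi$. The weak hypergraph regularity lemma \cite{Ch} gives a set $V_0$ of at most $\eps n$ vertices and a partition of the rest into a bounded number $h\ge1/\eps$ of equal clusters $V_1,\dots,V_h$. All but $\eps h^k$ of the $k$-sets of clusters are regular, which means that subsets of relative size at least $\eps$ span the same density as the clusters, up to $\eps$. Let $R$ be the $k$-graph on $[h]$ formed by the regular $k$-sets of density at least $2\eps$. Let $H'$ consist of the edges of $H$ that lie across an edge of $R$. It omits at most $C\eps n^k$ edges, where $C$ depends only on $k$.

Give each ordered edge $f=(i_1,\dots,i_k)$ of $R$ a weight $x_f\ge0$, which puts load $c_ux_f$ on $i_u$ for each $u\in[k]$. Maximize $\sum x_f$ subject to all total loads being at most $1$.

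Suppose that the maximum is at least $(1-\rho)h$. Let $q=\lfloor\zeta n\rfloor$ with $\zeta\ll\eps,1/h$. A path of $q$ edges made of standard steps, as in Lemma~\ref{partite}, uses $c_uqs+O(1)$ vertices of the $u$th class, for a suitable order of the classes. For each $f$ we construct $\lfloor(1-2\eps)x_f|V_1|/(qs)\rfloor$ disjoint paths of this kind across the clusters of $f$.

At every stage each cluster has at least $\eps|V_1|$ unused vertices. These span $\Omega(n^k)$ edges across $f$, with a constant independent of $\zeta$. Repeatedly delete all edges through a $(k-1)$-set that lies in fewer than $2k\zeta n$ of them. Some edges survive, and among them the next path can be built greedily, replacing one vertex at a time. We obtain a bounded number of paths that miss at most $2\rho n$ vertices.

Otherwise, duality gives $w:[h]\to[0,\infty)$ with average less than $1-\rho$ and with $F(w(f))\ge1$ for all edges $f$ of $R$. Give each vertex the value of its cluster, and give $V_0$ the value $0$. Let $w_0$ be the least number such that $w\le w_0$ on at least $\rho n$ vertices. Then $w_0<1$, and the average of $(w-w_0)_+$ is at most $1-\rho-w_0+\rho w_0\le1-w_0$. Put
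$$X(v)=\min\Big\{as,\ \frac{(w(v)-w_0)_+}{1-w_0}\Big\}.$$
For a uniformly random vertex, $\EE X\le1$. Since $\sum c_i=1$ and $c_1=1/(as)$, every edge $e$ of $H'$ has $F(X(e))\ge1$.

As $X$ vanishes on at least $\rho n$ vertices, some $d$-set of these vertices has degree at least $(\tau-3\eta/2)\binom nr$ in $H'$. Hence $\PP(F(X_1,\dots,X_r)\ge1)\ge\tau-2\eta$, and \eqref{close} holds. Let $A=\{v:X(v)>\xi\}$. A $k$-set with fewer than $j$ vertices in $A$ and with no value above $1/p_j+\xi$ has $F\le p_{j-1}/p_j+\xi<1$. It is therefore not in $H'$. So $H$ is $\beta$-extremal, a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{nonextremal}.}
Let $\eta'$ be given by Lemma~\ref{cover} for $\beta/2$, and let $\eta,\rho\ll\eta',\beta,\tau-\tau_0$. Take $P_{abs}$ and $\alpha$ from Lemma~\ref{absorb}. Choose a random set $V_r$ of $\lfloor\alpha n/2\rfloor$ vertices outside $P_{abs}$. By a standard concentration inequality, we may assume that every $d$-set forms an edge with at least $\frac{\tau+\tau_0}2\binom{|V_r|}r$ subsets of $V_r$.

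The rest of $H$ is not $\beta/2$-extremal. By Lemma~\ref{cover}, a bounded number of disjoint paths cover all but $\alpha n/2$ of its vertices. Use Lemma~\ref{connect} to join these paths and $P_{abs}$ into a cycle through unused vertices of $V_r$. At most $\alpha n$ vertices remain, and their number is divisible by $s$. The path $P_{abs}$ absorbs them. \qed

\section{Extremal case}

\begin{theorem}\label{extremal}
There is $\beta>0$ such that, for large $n$, every $\beta$-extremal $H$ on $n$ vertices with $\delta_d(H)>\max_jD_j$ has a Hamilton $\ell$-cycle.
\end{theorem}

Here is the plan. We adjust the extremal set $A$ so that nearly all $k$-sets with exactly $j$ vertices in $A$ are edges. If $|A|\le n_j$, these edges alone cannot form a Hamilton cycle. The degree condition then forces edges with fewer than $j$ vertices in $A$. From them we build short paths that make up for the shortage, and the local lemma extends these paths to a Hamilton cycle. As in \cite{HZ1,GHX,LY}, the ends of the short paths must be chosen with care.

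There are two difficulties. When $j=1$ and $|A|=n_1$, the forced edges may be very sparse, and we need exact control of their intersections. When $j>1$, a single vertex may lie in many forced edges, and we must show that it saves more than it accounts for in the degrees. We begin with the lemmas for the second difficulty.

\begin{lemma}\label{whichj}
If $j\in J$ and $j>1$, then $a=2$, $b=\ell$ and $j\ge\max\{6,2\ell+2\}$.
\end{lemma}

\pf By Lemma~\ref{simplex}, $j>ab$. Put $\lambda=r/s\le1$ and $\mu=rp_j=\lambda(j-b)/(a-1)\le j-1$. Since $j\ge\mu+1$, Hoeffding's theorem \cite[Theorem~4]{Ho} gives $T_j\le\PP(\Po(\mu)\ge j)$. This probability is a convex function of $\mu$ on $[0,j-1]$ that vanishes at $0$. With $\pi_j=\PP(\Po(j-1)\ge j)$ we get
$$\lambda(1-e^{-1/a})\le1-e^{-\lambda/a}<T_1\le T_j\le\lambda\,\pi_j\,\frac{j-b}{(a-1)(j-1)} .$$
A Poisson variable with integer mean has that mean as a median, so $\pi_j\le1/2$. If $a\ge3$, then $1-e^{-1/a}>\frac1{a+1}\ge\frac1{2(a-1)}$, a contradiction. So $a=2$, $b=\ell$, and $\pi_j(j-\ell)/(j-1)>0.39$. Since $\pi_3,\pi_4,\pi_5<0.38$, we have $j\ge6$. If $j=2\ell+1$, then $\ell\ge3$ and $\pi_j(j-\ell)/(j-1)\le1/3$, which is again impossible. \qed

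\begin{lemma}\label{heavy}
Let $j\in J$, $j>1$, and $Z\sim\Bin(r-1,p_j)$. For $1\le h\le j-1$,
$$\PP(h-1\le Z\le j-2)<2\min\{j-h,\,j-2\ell\}\,\PP(Z=j-1).$$
\end{lemma}

\pf Write $p=p_j=(j-\ell)/s$, and note that $\tau=\PP(Z\ge j)+p\,\PP(Z=j-1)$.

First let $h\ge2\ell$. Consider the vector with first coordinate $(1+2(j-h))/p$, then $h-1$ coordinates $1/p$, and then zeros. It has $F=1$, and it has $K<\tau$ by Lemma~\ref{simplex}. So we still have $K\le\tau$ after lowering its first coordinate to some $w>1$ with $pw<1+2(j-h)$. Let $X_1\in\{0,w\}$ have mean $1$, and let $X_2,\dots,X_r\sim\mu_j$. Theorem~\ref{VT} gives
$$\PP(Z\ge j)+w^{-1}\PP(h-1\le Z\le j-1)\le\tau ,$$
and the claim follows.

Now let $h<2\ell$. Put $i=j-2\ell$, $\lambda=r/s$, $\mu=\lambda(j-\ell)$ and $Z'\sim\Bin(r,p)$. Then
$$(j-\mu)\tau\le\EE\big[(Z'-\mu)\mathbf 1_{Z'\ge j}\big]=\mu(1-p)\PP(Z=j-1).$$
Also $\PP(Z\le j-2)\le1-\tau$ and $\tau/(1-\tau)>e^{\lambda/2}-1>\frac\lambda2(1+\frac\lambda4)$. Lemma~\ref{whichj} gives $i\ell/(i+\ell)\ge4/5$. Therefore
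$$\frac{2i\,\PP(Z=j-1)}{\PP(Z\le j-2)}>\Big(\frac{i\ell}{i+\ell}+i(1-\lambda)\Big)\Big(1+\frac\lambda4\Big)\ge\Big(\frac95-\lambda\Big)\Big(1+\frac\lambda4\Big)\ge1 .\qed$$

For the first difficulty we combine two tools, as Frankl and F\"uredi \cite{FF} did in their work on one forbidden intersection. If $e$ is an edge of a $k$-partite $k$-graph and $I\subseteq[k]$, let $e_I$ be the set of its vertices in the classes indexed by $I$. The first tool is F\"uredi's intersection semilattice theorem, stated in terms of complements.

\begin{theorem}[F\"uredi \cite{Fu}]\label{furedi}
For all $k$ and $q$ there is $c>0$ such that every $k$-graph $G$ has a $k$-partite subgraph $G^*$ with at least $c|G|$ edges, and a union-closed family $\mathcal U$ of nonempty subsets of $[k]$, with the following properties.
\begin{itemize}
\item For any two distinct edges of $G^*$, the set of classes in which they differ belongs to $\mathcal U$.
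\item For all $e\in G^*$ and $U\in\mathcal U$, there are $q$ edges of $G^*$ that contain $e_{[k]\setminus U}$ and are otherwise pairwise disjoint.
\end{itemize}
\end{theorem}

The second is a reformulation of a theorem of Frankl and Katona \cite{FK}. We include the proof.

\begin{lemma}\label{FK}
Let $X$ and $Y$ be disjoint finite sets, and for each $y\in Y$ let $y\in U_y\subseteq X\cup\{y\}$. If $|X|<w\le|Y|$, then some union of sets $U_y$ has exactly $w$ elements.
\end{lemma}

\pf Enlarge $X$ to a set $X^+$ of size $w-1$ by adding new points, and put $S_y=X^+\setminus U_y$. A union of $i$ sets $U_y$ has size $w$ exactly when the corresponding sets $S_y$ have $i-1$ common points. So it suffices to prove the following statement. If for every $i\ge1$ no $i$ members of an indexed family of subsets of $X^+$ have exactly $i-1$ common points, then the family has at most $|X^+|$ members.

We use induction on $|X^+|$. All members are nonempty. Let $\deg x$ be the number of members that contain $x$. For $x\in S_y$, the sets $(S_{y'}\cap S_y)\setminus\{x\}$ with $y'\ne y$ and $x\in S_{y'}$ satisfy the hypothesis inside $S_y\setminus\{x\}$. Hence $\deg x\le|S_y|$. The number of members is therefore
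$$\sum_y\sum_{x\in S_y}\frac1{|S_y|}\le\sum_y\sum_{x\in S_y}\frac1{\deg x}\le|X^+| .\qed$$

We also need the local lemma for permutations of Lu and Sz\'ekely \cite{LSz}, in the form for several permutations given by Harris and Srinivasan \cite{HaS}.

\begin{theorem}\label{LLL}
Consider finitely many independent uniformly random bijections, and a family of events, each of which prescribes the images of some points. Call two events adjacent if they involve a common point of a domain or of a range. Suppose that for each event, the probabilities of the events adjacent to it, itself included, have sum at most $1/4$. Then some outcome avoids all the events.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{extremal}.}
Choose
$$\beta\ll\gamma\ll\eta_1\ll\eta_2\ll\dots\ll\eta_\ell\ll1/k,\qquad\eps=\sqrt\beta .$$
From now on, implied constants depend only on $k$. Let $j\in J$ and $A_0$ witness that $H$ is $\beta$-extremal. Note that $j\le r\le k-\ell$.

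\subsection{The partition}
Let $A\subseteq V$ and $B=V\setminus A$. Call an edge \emph{deficient} if it has fewer than $j$ vertices in $A$. Call a $k$-set \emph{missing} if it has exactly $j$ vertices in $A$ and is not an edge. A missing set has at least $d$ vertices in $B$. For a $d$-set $S\subseteq B$, let $\df(S)$ and $\ms(S)$ count the deficient edges and the missing sets that contain $S$. The degree of $S$ is at most $f_j(|A|)-\ms(S)+\df(S)$, so
\begin{equation}\label{basic}
\df(S)>\ms(S)+D_j-f_j(|A|).
\end{equation}
Summing \eqref{basic} for $A=A_0$ shows that there are $O(\beta)n^k$ missing sets with respect to $A_0$.

Now let $A$ be the set of vertices $v$ that lie in at least $\gamma n^{k-1}$ edges $e$ with $|(e\setminus\{v\})\cap A_0|<j$. With respect to $A_0$, a vertex of $A\setminus A_0$ lies in at least $\gamma n^{k-1}$ deficient edges, and a vertex of $A_0\setminus A$ lies in $\Omega(n^{k-1})$ missing sets. So $|A\triangle A_0|\le\eps n$. From here on, all notions refer to this set $A$. We have:
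\begin{itemize}
\item[(P1)] $g:=n_j-|A|$ satisfies $|g|=O(\eps)n$, and the number $\mathcal M$ of missing sets is $O(\eps)n^k$.
\item[(P2)] Each $v\in B$ lies in $O(\gamma)n^{k-1}$ deficient edges and in $O(\gamma)n^{k-1}$ missing sets.
\item[(P3)] Each $v\in A$ lies in at least $\gamma n^{k-1}/2$ edges with at most $j$ vertices in $A$.
\end{itemize}
The second part of (P2) follows from the first by summing \eqref{basic} over the sets $S$ that contain $v$.

A set $Y$ with $1\le|Y|\le\ell$ is \emph{bad} if it lies in more than $\eta_{|Y|}n^{k-|Y|}$ missing sets. A set is \emph{clean} if it has no bad subset. By (P1) and (P2), all bad vertices lie in $A$, there are $O(\eps/\eta_1)n$ of them, and all but $O(\eps/\eta_1)n^{k-1}$ of the $(k-1)$-sets are clean. A deficient edge is \emph{usable} if it contains at most one minimal bad set. Let $G$ be the $k$-graph of usable edges, and let $Z\sim\Bin(r-1,p_j)$.

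\begin{claim}\label{usable}
Suppose that $g\ge0$.
\begin{itemize}
\item[(i)] At least half of the deficient edges are usable.
\item[(ii)] The average degree in $G$ of a $d$-subset of $B$ is positive, and it is at least
$$(1-O(\eps))\,g\,\PP(Z=j-1)\binom n{r-1}.$$
\item[(iii)] If $j=1$, then every minimal bad set $Y\subseteq B$ lies in $\Omega(\eta_{|Y|})n^{k-|Y|}$ usable edges.
\end{itemize}
\end{claim}

\pf Let $Y$ be a minimal bad set of size $y$. Another minimal bad set $Y'$, of size $y'$, meets $Y$ in a set of size $i<\min\{y,y'\}$ that is not bad. Put $\eta_0=\gamma$. A given $i$-set that is not bad lies in $O(\eta_i/\eta_{y'})n^{y'-i}$ bad sets of size $y'$. Since $\eta_i\ll\eta_{i+1}$, at most $\eta_\ell\eta_yn^{k-y}$ of the $k$-sets contain $Y$ and another minimal bad set. Summing over $Y$, at most $2^k\eta_\ell\mathcal M$ deficient edges are not usable.

As $g\ge0$, we have $D_j\ge f_j(|A|)$. Summing \eqref{basic} shows that there are at least $2^{-k}\mathcal M$ deficient edges, which gives (i). The edges that are not usable contribute at most $\mathcal M$ to $\sum_S\df(S)$. So the average in (ii) exceeds $f_j(n_j)-f_j(|A|)$. Now (ii) follows from the identity
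$$f_j(x+1)-f_j(x)=\binom x{j-1}\binom{n-d-x-1}{r-j}.$$
For (iii), sum \eqref{basic} over the $d$-sets $S$ with $Y\subseteq S\subseteq B$, and use the first paragraph. \qed

\subsection{Completing a cycle}
A \emph{piece} is a path with at most $a$ edges whose two ends are clean. Suppose we are given a collection of disjoint pieces. A \emph{template} for it is an abstract $\ell$-cycle on $n$ positions, each labelled $A$ or $B$, such that:
\begin{itemize}
\item exactly $|A|$ positions are labelled $A$;
\item the pieces are placed on disjoint subpaths, respecting the labels;
\item every other edge meets at most one piece and has exactly $j$ positions labelled $A$.
\end{itemize}

\begin{claim}\label{complete}
If at most $\eta_1n$ disjoint pieces cover all bad vertices and have a template, then $H$ has a Hamilton cycle.
\end{claim}

\pf Map the free positions labelled $A$ to the unused vertices of $A$ by a random bijection, and do the same independently for $B$. Both sets have size $\Omega(n)$. For each template edge outside the pieces, and each way of filling its free positions that yields a missing set, take the corresponding event. An event that prescribes $i$ images has probability $O(n^{-i})$.

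The vertices already placed on such an edge form a subset of an end, and so a clean set. The events of one edge therefore have total probability $O(\eta_\ell)$. The same bound follows for the events that involve a given position.

Now fix an unused vertex $v$, which is not bad. Among the events that involve $v$, those from edges meeting no piece have total probability $m\cdot O(\eta_1n^{k-1})\cdot O(n^{-k})=O(\eta_1)$. There are $O(\eta_1)n$ other edges, and each contributes $O(1/n)$. So Theorem~\ref{LLL} applies, and it gives a Hamilton cycle. \qed

\medskip
Below we always choose $O(\eps/\eta_1)n$ pieces. This is much less than $\gamma n$, so the greedy choices can avoid all earlier pieces.

\subsection{The case $j=1$}
Here the deficient edges are the edges of $H[B]$. No vertex of $B$ is bad. So a usable edge becomes a piece if we place one vertex of its minimal bad set, if it has one, first and another last.

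\begin{claim}\label{short}
$H[B]$ contains $O(\eps)n+a$ or fewer disjoint pieces that have at least $m-a|A|$ edges in total.
\end{claim}

\pf We have $m-a|A|=q_0+ag$, where $q_0=m-a(\lceil m/a\rceil-1)$. Here $1\le q_0\le a$, and $q_0=a$ exactly when $a$ divides $m$. If $g<0$, there is nothing to prove. If $g\ge1$, then $G$ has $\Omega(gn^{k-1})$ edges by Claim~\ref{usable}(ii), and maximum degree $O(\gamma)n^{k-1}$ by (P2). So it has a matching of size $a(g+1)$, which suffices.

Let $g=0$. By \eqref{basic}, every $d$-set in $B$ lies in an edge of $H[B]$. If $a$ divides $m$, then its degree in $H[B]$ is even greater than
\begin{equation}\label{star}
\binom{|B|-d-b-1}{r-b-1}.
\end{equation}
By Claim~\ref{usable}(i), $|G|=\Omega(n^d)$, and if $a$ divides $m$, then also $|G|=\Omega(n^{k-b-1})$.

Apply Theorem~\ref{furedi} to $G$, with $q$ large in terms of $k$, and call the members of $\mathcal U$ \emph{movable}. Given an edge of $G^*$ and a movable set $U$, we can \emph{move} $U$. That is, we can pass to an edge of $G^*$ that agrees with the given one outside $U$, and whose vertices in $U$ avoid any prescribed set of at most $10k^2$ vertices. We always move to new vertices.

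Let $C$ be the set of indices that lie in no movable set. All edges of $G^*$ have the same vertices in the classes of $C$, and we call these vertices the \emph{core}. The set $[k]\setminus C$ is movable. If $C=\emptyset$, then $G^*$ has $a$ disjoint edges and we are done. So assume $C\ne\emptyset$.

Let $X\subseteq[k]$ be a largest set with no movable subset. Then $C\subseteq X$. An edge of $G^*$ is determined by its vertices outside $X$, so $|G^*|\le n^{k-|X|}$. Hence
\begin{equation}\label{X}
|X|\le k-d\le s,\qquad\text{and}\qquad|X|\le b+1\ \text{ if $a$ divides $m$}.
\end{equation}

Fix $v\in C$. A subset of $[k]\setminus\{v\}$ with no movable subset has at most $|X|-1<s$ elements, because $v$ can be added to it. Let $I\subseteq[k]\setminus\{v\}$ have at least $|X|-1+s$ elements. Take a maximal $X'\subseteq I$ with no movable subset. Each $y\in I\setminus X'$ lies in a movable subset of $X'\cup\{y\}$. Lemma~\ref{FK} with $w=s$ now gives a movable $s$-set inside $I$. Repeating this, we obtain:
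\begin{equation}\label{moves}
\text{any $|X|-1+is$ elements of $[k]\setminus\{v\}$ contain $i$ disjoint movable $s$-sets.}
\end{equation}

Suppose that $U_1,\dots,U_i$ are disjoint movable $s$-sets and $e^1\in G^*$. Moving them in turn gives edges $e^1,\dots,e^{i+1}$ that form a path. Its vertex order is $e^1_{U_1},\dots,e^1_{U_i}$, then the $k-is$ \emph{common} vertices in any order, and then the new vertices. The core is among the common vertices. By \eqref{X} and \eqref{moves}, we can always take $i=a-2$.

\smallskip\noindent\emph{A piece with $a-1$ edges.}
Take a maximal family of disjoint minimal bad sets in $B$ that avoid the core. If it has at least $a$ members, then Claim~\ref{usable}(iii) extends $a$ of them to disjoint usable edges, and we are done. Otherwise, take a path $e^1,\dots,e^{a-1}$ as above that avoids all its members. Then every bad set in an edge of this path meets the core.

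There are $s+b\ge2b+1$ common vertices. The first end contains only the first $b$ of them, and the last end contains only the last $b$. Choose a core vertex $y$ in the minimal bad set of $e^1$, and a core vertex $y'$ in that of $e^{a-1}$, if these sets exist. Among the common vertices, place $y$ last and $y'$ first; if $y=y'$, place it in position $b+1$. Both ends are now clean.

This proves the claim unless $a$ divides $m$. If the family is nonempty, then Claim~\ref{usable}(iii) gives one more usable edge, disjoint from the path. So we may assume that $a$ divides $m$ and that \emph{every bad set in $B$ meets the core}.

\smallskip\noindent\emph{Gaining one more edge.}
If $|X|\le b$, then \eqref{moves} gives $a-1$ disjoint movable $s$-sets. The resulting path has $a$ edges, and its ends contain no common vertex. So they are clean, and we are done.

Let $|X|=b+1$. By \eqref{X} there is a $d$-set $S\subseteq[k]\setminus X$. Fix $e\in G^*$. The number \eqref{star} counts the $k$-subsets of $B$ that contain $e_{S\cup X}$. So some edge $e'$ of $H[B]$ contains $e_S$ but not all of $e_X$. If $e'$ misses the core, then it is clean, and the piece with $a-1$ edges can be chosen disjoint from it. So we may assume that $v$ was chosen with $e_{\{v\}}\subseteq e'$.

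Let $W$ be the set of indices of the vertices of $e$ that lie in $e'$. Since $|S|\ge\ell=b+(a-2)s$, statement \eqref{moves} gives disjoint movable $s$-sets $U_1,\dots,U_{a-2}$ inside $S$. Put
$$X'=(X\cap W)\setminus\{v\},\qquad Y'=W\setminus(X\cup U_1\cup\dots\cup U_{a-2}),\qquad w=|W|-\ell .$$
Then $w=1+|X'|+|Y'|-b$. We have $|Y'|\ge b$ because $S\subseteq W$, and $|X'|\le b-1$ because $X\not\subseteq W$. Thus $|X'|<w\le|Y'|$.

Each $y\in Y'$ lies in a movable subset of $X\cup\{y\}$, whose intersection with $W$ lies in $X'\cup\{y\}$. Apply Lemma~\ref{FK} to these intersections. We get a movable set $U_0\subseteq X\cup Y'$ with $|W\setminus U_0|=\ell$.

Move $U_0$ in $e$, avoiding $e'$, to obtain $e^1$. Then $e^1\cap e'=e_{W\setminus U_0}$ has exactly $\ell$ vertices and contains $e_{U_1},\dots,e_{U_{a-2}}$. Now move $U_1,\dots,U_{a-2}$ in turn. The edges $e',e^1,\dots,e^{a-1}$ form a path with vertex order
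$$e'\setminus e^1,\quad e_{U_1},\dots,e_{U_{a-2}},\quad\text{the other $b$ vertices of }e'\cap e^1,\quad e^1\setminus e',\quad\text{the new vertices}.$$
Its first end misses the core, so it is clean. Its last end consists of the new vertices and the last $b<s$ vertices of $e^1\setminus e'$. If $e^{a-1}$ has a minimal bad set, choose a core vertex in it. That vertex either lies in $e'$ or can be placed first in $e^1\setminus e'$. In both cases the last end is clean too. We have found a piece with $a$ edges. \qed

\medskip
Take the pieces of Claim~\ref{short}, and let $q$ be their total number of edges. Next we cover each bad vertex $v$ in turn. By (P3), $v$ forms an edge with $\Omega(\gamma)n^{k-1}$ clean $(k-1)$-sets of unused vertices of $B$. By \cite{Er}, these sets contain a complete $(k-1)$-partite $(k-1)$-graph with classes of size $2$. List one vertex of each class, then $v$, and then the other vertices in the same order. The first $k+(a-1)s$ entries form a path with $a$ edges, all containing $v$. Its ends avoid $v$, so it is a piece.

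It remains to give a template. In an $\ell$-cycle, for any $a$ consecutive edges some position lies in exactly those edges, and the same is true for any $a-1$ consecutive edges. Call such a run of edges, with one such position labelled $A$, a \emph{long} or a \emph{short} block. Split the $m$ edges into the pieces of Claim~\ref{short} and $|A|$ blocks, of which $a|A|-m+q$ are short. This number is nonnegative by Claim~\ref{short}, and it is $O(\eps)n$. Label all other positions $B$. The pieces covering the bad vertices serve as long blocks. There are so few pieces that we can keep them far apart. Claim~\ref{complete} finishes this case.

\subsection{The case $j>1$}
By Lemma~\ref{whichj}, $a=2$, $j\ge2\ell+2$ and $n_j=(j-\ell)m-1$. The \emph{joints} of a path or cycle are the intersections of consecutive edges and, for a path, its two ends. They are pairwise disjoint $\ell$-sets. Define the \emph{saving} of a piece as
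$$\sum_{\text{edges }e}(j-|e\cap A|)-\sum_{\text{joints }L}|L\cap B| .$$
We use two kinds of pieces.

First, let $e$ be an edge with $h\le j$ vertices in $A$, and suppose that $e\setminus\{v\}$ is clean for some $v\in e$. Choose two disjoint ends in $e\setminus\{v\}$ with as many vertices of $A$ as possible. The saving is at least
$$j-h-2\ell+\min\{h-1,2\ell\}=\min\{j-h,\ j-2\ell-1\}.$$
So every usable edge gives a piece of saving at least $1$. By (P3), every bad vertex can be covered greedily by a piece of saving at least $0$.

Second, call $v\in A$ \emph{heavy} if for some $h\le j-1$ it lies in at least $\gamma n^{k-1}$ edges with exactly $h$ vertices in $A$. Let $h=h(v)$ be the least such number, and put
$$\sigma(v)=2\min\{j-h,\ j-2\ell\}.$$
In $\Omega(\gamma)n^{k-1}$ of these edges, the vertices other than $v$ are unused and form a clean set. In each such edge choose an $\ell$-set $L\ni v$ with $\min\{h,\ell\}$ vertices in $A$. Some $L$ is chosen $\Omega(\gamma)n^s$ times, so two of the edges meet exactly in $L$. Choose the two ends with as many vertices of $A$ as possible. The saving of this piece is
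$$2(j-h)\ \text{ if }h\ge2\ell,\qquad2(j-2\ell)\ \text{ if }\ell\le h<2\ell,\qquad2j-3\ell-h\ \text{ if }h<\ell .$$
In each case it is at least $\sigma(v)$.

\begin{claim}\label{save}
If $g\ge0$, then there are at most $g+1$ disjoint pieces with total saving at least $g+1$.
\end{claim}

\pf If the sum of $\sigma(v)$ over the heavy vertices is at least $g+1$, we build pieces of the second kind on at most $g+1$ of them. So suppose that this sum is at most $g$.

Define the \emph{weight} of a set of edges as the average number of its members that contain a $d$-subset of $B$, divided by $\PP(Z=j-1)\binom n{r-1}$. By Claim~\ref{usable}(ii), $G$ is nonempty and has weight at least $(1-O(\eps))g$. The deficient edges through a heavy vertex $v$ have weight at most
$$\frac{\PP(h(v)-1\le Z\le j-2)}{\PP(Z=j-1)}+O(\gamma)\le(1-\kappa)\sigma(v),$$
where $\kappa>0$ depends only on $k$, by Lemma~\ref{heavy}.

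Let $G'$ consist of the usable edges with no heavy vertex. If $g=0$, then there are no heavy vertices, and one edge of $G$ suffices. If $g\ge1$, then $G'$ has weight at least $\kappa g/2$, and hence $\Omega(gn^{k-1})$ edges. Its maximum degree is $O(\gamma)n^{k-1}$, so it has a matching of size $g+1$. \qed

\medskip
Take the pieces of Claim~\ref{save} if $g\ge0$, and no pieces otherwise. Cover the remaining bad vertices by pieces of nonnegative saving. The total saving is then $g+1+x$, where $0\le x=O(\eps/\eta_1)n$.

Place the pieces far apart on an abstract cycle. Label all positions of the other joints $A$, except for one position in each of $x$ joints, which are chosen far from one another and from the pieces. An edge outside the pieces now has at most $2\ell\le j$ joint positions labelled $A$, and at most $\ell\le k-j$ labelled $B$. So we can label its remaining positions to give it exactly $j$ labels $A$.

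Positions in joints lie in two edges, and all other positions lie in one. The number of labels $A$ is therefore
$$\sum_{\text{edges }e}|e\cap A|-\sum_{\text{joints }L}|L\cap A|=(j-\ell)m-(g+1+x)+x=n_j-g=|A| .$$
So we have a template, and Claim~\ref{complete} gives a Hamilton cycle. This proves Theorem~\ref{extremal}, and with it Theorem~\ref{main}. \qed

\end{document}
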